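\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Discontinuous homomorphisms, non-hyperfinite equivalence relations and automorphisms of the complex field\footnote{2020 AMS subject classification 03E25; 03E15, 03E35, 12D99. Keywords: Axiom of Choice, discontinuous homomorphisms, selectors, paradoxical decompositions, Hamel bases.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larson and Zapletal proved in $\ZF$ that a discontinuous homomorphism of $(\bbR,+)$ yields a selector for the Vitali equivalence relation. From the same hypothesis we obtain, in $\ZF$, a selector for a countable Borel equivalence relation which is not hyperfinite, and von Neumann's paradox in the plane. If $\omega_1$ carries a ladder system, then a discontinuous homomorphism between separable Banach spaces yields selectors for all countable Borel equivalence relations. A Hamel basis and a discontinuous automorphism of the complex field each imply the Banach--Tarski paradox in $\ZF$. However, a Hamel basis does not yield such an automorphism, even with Dependent Choice and a nonprincipal ultrafilter on $\omega$. This answers a question of Larson and Zapletal.
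\end{abstract}

Working in Zermelo--Fraenkel set theory without the Axiom of Choice ($\ZF$), Larson and Zapletal \cite{LZ} proved that if some homomorphism between separable Banach spaces is discontinuous, then the Vitali equivalence relation $\bbR/\bbQ$ has a selector. This relation is the simplest of the nonsmooth Borel equivalence relations, and we show that discontinuous homomorphisms reach further. In $\ZF$, a discontinuous homomorphism from $(\bbR,+)$ to itself gives a selector for the orbits of a free measure-preserving action of the free group $F_2$ on the $3$-torus (Theorem \ref{main}). Given a ladder system on $\omega_1$, a discontinuous homomorphism between any separable Banach spaces gives a selector for every countable Borel equivalence relation (Theorem \ref{all}). We also derive two classical geometric paradoxes in $\ZF$ (Theorems \ref{plane} and \ref{space}), and show that a Hamel basis does not suffice for a discontinuous automorphism of the complex field (Corollary \ref{auto}).

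By a \emph{selector} we mean a set containing exactly one member of each equivalence class. A Borel equivalence relation on a Polish space is \emph{countable} if its classes are; every such relation is induced by a Borel action of a countable group \cite{FM}. It is \emph{hyperfinite} if and only if it is Borel reducible to $E_0$, equality modulo finite sets on $\mathcal P(\omega)$, and $E_0$ is bi-embeddable with $\bbR/\bbQ$ \cite{DJK}. The orbit relation of a free Borel action of $F_2$ with an invariant probability measure is not hyperfinite \cite{JKL}, and so $E_0$ embeds into it \cite{HKL}. A selector for such a relation wellorders all orbits simultaneously, and therefore gives a selector for $E_0$; there is no Borel reduction in the other direction. Borel sets are always assumed to have codes, so these facts transfer to $\ZF$ by Shoenfield absoluteness.

Rosendal \cite{Ros} (see also \cite{RS}) extended the theorem of \cite{LZ}, using Dependent Choice ($\DC$), to homomorphisms $\pi$ between Polish groups for which the intersection of the sets $\overline{\pi[O]}$, over all identity neighborhoods $O$, is noncompact. His conclusion is again a selector for $E_0$. As for paradoxes, Pawlikowski \cite{Paw} derived the Banach--Tarski paradox in $\ZF$ from the Hahn--Banach theorem. We know of no earlier derivation from a Hamel basis (a basis for $\bbR$ over $\bbQ$) or from an automorphism of $\bbC$.

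Larson and Zapletal combined their theorem with work of Di Prisco and Todorcevic \cite{DiPT} to obtain, from an inaccessible cardinal, a model with a nonprincipal ultrafilter on $\omega$ in which $\bbC$ has only two automorphisms. Zapletal's recent model of $\DC$ and the Boolean Prime Ideal Theorem without an $E_0$-selector \cite{ZBPI} removes the inaccessible. The paper \cite{LZ} ends by asking whether a discontinuous homomorphism of $(\bbR,+)$ yields a Hamel basis, and whether it yields a discontinuous automorphism of $\bbC$. Larson and Shelah \cite{LS} answered the first question negatively. Corollary \ref{auto} does the same for the second. Our model contains an $E_0$-selector, so the automorphisms have to be excluded by a different argument.

We begin with the action of $F_2$. Let $t$ be an indeterminate, let
\[
a=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\t&1\end{pmatrix},
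\]
and let $w\mapsto M_w(t)$ be the homomorphism from $F_2$ to $SL_2(\bbZ[t])$ sending the two generators to $aba$ and $bab$. Let $A_w$ and $A'_w$ be the values at $t=4$ of $M_w$ and its derivative. We write $|w|$ for the length of the reduced word $w$, and $\|A\|$ for the largest absolute value of an entry of $A$. Let $\bbT=\bbR/\bbZ$, and identify $\bbT^3$ with the group of $2\times2$ matrices over $\bbT$ of trace zero. For $\alpha\in\bbR$, set
\[
w\cdot X=(A_wX+\alpha A'_w)A_w^{-1}\qquad(w\in F_2,\ X\in\bbT^3).
\]
Since $\det M_w$ is constant, $A'_wA_w^{-1}$ has trace zero. By the product rule, the formula defines an action of $F_2$ on $\bbT^3$. Each $w$ acts by a continuous group automorphism followed by a translation, so Haar measure is preserved. We call the orbit equivalence relation $E(\alpha)$.

\begin{lemma}[$\ZF$]\label{growth}
For all $w\in F_2$, $\|A'_w\|\geq |w|\,\|A_w\|/8$.
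\end{lemma}

\begin{proof}
Assume that $w\neq1$. Substituting $aba$ and $bab$ into a reduced word causes no cancellation, so $M_w$ is an alternating product of $k\geq|w|$ powers of $a$ and $b$, with nonzero exponents $n_1,\dots,n_k$. Let
\[
T_n=\begin{pmatrix}nt&1\\1&0\end{pmatrix}.
\]
Then $a^n=T_nT_0$, $b^n=T_0T_n$ and $T_0^2=1$, so up to a permutation of rows and columns $M_w$ is $T_{n_1}\cdots T_{n_k}$. At $t=4$, multiplication on the right by $T_n$ ($n\neq0$) preserves the property $|x|\geq|y|$ of a row $(x,y)$. Both rows of the product therefore have this property, and by transposition so do both columns. Hence $\|A_w\|=|u_k(4)|$, where $u_j$ is the upper left entry of $T_{n_1}\cdots T_{n_j}$.

We have $u_0=1$, $u_1=n_1t$ and $u_{j+1}=n_{j+1}tu_j+u_{j-1}$. Put $r_j=u_j/u_{j-1}$ and $\ell_j=tr_j'/r_j$. Then $r_1=n_1t$, $\ell_1=1$,
\[
r_{j+1}=n_{j+1}t+\frac1{r_j}\qquad\text{and}\qquad \ell_{j+1}=1-\frac{1+\ell_j}{r_jr_{j+1}}.
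\]
By induction, $|r_j(4)|\geq3$ and $|\ell_j(4)-1|\leq1/2$. Since $u_k=r_1\cdots r_k$, it follows that $4u_k'(4)/u_k(4)=\sum_j\ell_j(4)\geq k/2$.
\end{proof}

The next two theorems apply to every discontinuous homomorphism from $(\bbR,+)$ to itself, since such a map is not $\bbR$-linear. They need neither completeness nor separability.

\begin{theorem}[$\ZF$]\label{main}
Suppose that $h$ is an additive map between real normed spaces which is not $\bbR$-linear. Then for every $\alpha$ outside some proper subfield of $\bbR$, the action defining $E(\alpha)$ is free and $E(\alpha)$ has a selector. In particular, some non-hyperfinite countable Borel equivalence relation has a selector.
\end{theorem}

\begin{proof}
The reals $\alpha$ such that $h(\alpha v)=\alpha h(v)$ for all $v$ form a proper subfield. Fix $\alpha$ outside it, and $v$ with $h(\alpha v)\neq\alpha h(v)$. The formula
\[
\phi(x+\bbZ)=h(xv)-xh(v)
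\]
defines a homomorphism on $\bbT$ with $\phi(\alpha)\neq0$. For $X\in\bbT^3$, let $\nu(X)$ be the maximum of $\|\phi(x)\|$ over the entries $x$ of $X$.

If $Y=w\cdot X$, then $\alpha A'_w=YA_w-A_wX$ as matrices over $\bbT$. The entries of $A_w$ and $A'_w$ are integers, so applying $\phi$ to each entry gives
\[
\|\phi(\alpha)\|\,\|A'_w\|\leq2\|A_w\|\,(\nu(X)+\nu(Y)).
\]
By Lemma \ref{growth},
\[
\|\phi(\alpha)\|\,|w|\leq16\,(\nu(X)+\nu(w\cdot X)).
\]
Thus for each $X$ and each real $m$, only finitely many $w$ satisfy $\nu(w\cdot X)\leq m$. All stabilizers are then finite, and hence trivial. Moreover, $\nu$ attains a minimum on each orbit, at finitely many points. Select the lexicographically least of these, identifying $\bbT^3$ with $[0,1)^3$.
\end{proof}

Two sets are \emph{equidecomposable} under a group of transformations if one can be cut into finitely many pieces whose images under suitable members of the group partition the other. Banach's form of the Schr\"oder--Bernstein theorem, whose proof uses no Choice, says that this holds as soon as each set is equidecomposable with a subset of the other (see \cite{TW}). The conclusion of the next theorem is the paradox that von Neumann \cite{vN} proved using Choice.

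\begin{theorem}[$\ZF$]\label{plane}
Under the hypothesis of Theorem \ref{main}, any two bounded subsets of $\bbR^2$ with nonempty interior are equidecomposable under the group generated by $SL_2(\bbZ)$ and the translations.
\end{theorem}

\begin{proof}
Let $\phi$ and $\alpha$ be as in the previous proof, and let
\[
P=\{(x,y)\in\bbT^2:\phi(y)\neq0\text{ and }\|\phi(x)\|\leq\|\phi(y)\|\}.
\]
For each $(x,y)\in\bbT^2$, one of $(x,y)$, $(-y,x)$ and $(x,y+\alpha)$ is in $P$. For $(x,y)\in P$ and $n\in\omega$, the ratio $\|\phi(x+3ny)\|/\|\phi(y)\|$ lies in $[3n-1,3n+1]$. The images of $P$ under the maps $(x,y)\mapsto(x+3ny,y)$ are therefore pairwise disjoint. So any finite number of copies of $\bbT^2$ can be cut into three pieces each and packed disjointly into $\bbT^2$.

On the square $[0,1)^2$, each map used here is given by finitely many members of our group. Conjugation by a dilation or a translation preserves the group, so the same packing is possible for any half-open square with sides parallel to the axes. A bounded set is covered by finitely many translates of such a square, and so is equidecomposable with a subset of it. Banach's theorem completes the proof.
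\end{proof}

Stronger hypotheses allow us to use rigid motions. A Hamel basis gives the first of the two alternatives below, by way of any coordinate function.

\begin{theorem}[$\ZF$]\label{space}
Suppose that there is a nonzero homomorphism from $(\bbR,+)$ to $(\bbQ,+)$, or a discontinuous automorphism of the field $\bbC$. Then any two bounded subsets of $\bbR^3$ with nonempty interior are equidecomposable under rigid motions.
\end{theorem}

\begin{proof}
We first find $\theta\in\bbR$, $\eta\in\bbC\setminus\bbR$ and a nonzero additive $\psi\colon\bbR\to\bbC$ with $\psi(\theta x)=\eta\psi(x)$ for all $x$. Given a nonzero $h\colon\bbR\to\bbQ$, let $\theta$ be the real cube root of $2$, let $\eta$ be a nonreal one, and put $\psi(x)=h(\theta^2x)+\eta h(\theta x)+\eta^2h(x)$. This is nonzero because $1,\eta,\eta^2$ are independent over $\bbQ$. If instead $\sigma$ is a discontinuous automorphism, then $\sigma[\bbR]\not\subseteq\bbR$, as otherwise $\sigma$ would preserve the order and fix every real. In this case let $\psi=\sigma\restriction\bbR$, and take $\theta$ with $\eta=\sigma(\theta)$ nonreal. In both cases $\eta\neq\pm i$.

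The closure of the graph of $\psi$ is a real subspace of $\bbR\times\bbC$ invariant under $T(x,z)=(\theta x,\eta z)$. The operator $T^2-2\,\mathrm{Re}(\eta)T+|\eta|^2$ sends $(1,\psi(1))$ to $(|\theta-\eta|^2,0)$, so this subspace contains $\bbR\times\{0\}$. For $p=(x,y,z)\in\bbR^3$, let
\[
\nu(p)=\max\{|\psi(x)|,|\psi(y)|,|\psi(z)|\},\qquad u_\pm(p)=\psi(x)\pm i\psi(y).
\]
We have just shown that $\{p:\nu(p)<\epsilon\}$ is dense in $\bbR^3$ for each $\epsilon>0$.

Let $\rho$ be the rotation about the third axis with cosine $(1-\theta^2)/(1+\theta^2)$ and sine $2\theta/(1+\theta^2)$. Then $u_\pm(\rho p)=\lambda^{\pm1}u_\pm(p)$, where $\lambda=(1+i\eta)/(1-i\eta)$. Since $\eta$ is not real, $|\lambda|\neq1$. Replacing $\rho$ and $\lambda$ by an integer power, we may assume that $|\lambda|>18$. Let
\[
P=\{p:\nu(p)\geq1\text{ and }|u_+(p)u_-(p)|\geq\tfrac23\nu(p)^2\}.
\]
Note that $u_+u_-=\psi(x)^2+\psi(y)^2$. The identity
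\[
2z_1^2=(z_1^2+z_2^2)+(z_3^2+z_1^2)-(z_2^2+z_3^2)
\]
shows that each $p$ with $\nu(p)\geq1$ is sent into $P$ by a cyclic permutation of the coordinates. Fix $e$ with $\nu(e)\geq2$. If $\nu(p)<1$, then $\nu(p+e)\geq1$. Thus six images of $P$ under rigid motions cover $\bbR^3$.

For $p\in P$, both $|u_+(p)|$ and $|u_-(p)|$ lie in $[\nu(p)/3,2\nu(p)]$. For $j\in\omega$, let $D_j$ be the dense set $\{d:\nu(d)<|\lambda|^{-j}/12\}$. If $p\in P$ and $d\in D_j$, then $|u_\pm(d)|\leq|u_\pm(\rho^jp)|/2$, and so
\[
\frac{|\lambda|^{2j}}{18}\leq\frac{|u_+(\rho^jp+d)|}{|u_-(\rho^jp+d)|}\leq18|\lambda|^{2j}.
\]
Hence the sets $\rho^j[P]+D_j$ are pairwise disjoint.

Now take a bounded set and a ball of radius $2\epsilon$. Cut the set into finitely many pieces of diameter less than $\epsilon$, each of which can be moved rigidly into $P$. Move the $j$th piece into $P$, apply $\rho^j$, and translate the result into the ball by a member of $D_j$. The images are disjoint, and Banach's theorem applies again.
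\end{proof}

A \emph{ladder system} is a function assigning to each countable limit ordinal an increasing $\omega$-sequence cofinal in it. One exists whenever $\omega_1=\omega_1^{L[x]}$ for some real $x$. Under countable choice for sets of reals, then, one exists unless $\omega_1$ is inaccessible in $L$. A ladder system alone gives no $E_0$-selector: there is one in Shelah's model \cite{Sh}, built over $L$, in which all sets of reals have the Baire property. The next lemma assumes no regularity of the action.

\begin{lemma}[$\ZF$]\label{ladder}
Suppose that there exist a ladder system and a selector for $E_0$. Then for each action of a countable group $\Gamma$ on a set $X\subseteq2^\omega$, the orbit equivalence relation has a selector.
\end{lemma}

\begin{proof}
Let $\Gamma=\{\gamma_k:k\in\omega\}$. Call $r\colon X\to X$ a \emph{retraction} if $r\circ r=r$ and $r(x)\in\Gamma x$ for all $x$. Its \emph{kernel} is the relation $r(x)=r(y)$. We define retractions $r_\xi$ ($\xi<\omega_1$) with increasing kernels $R_\xi$, starting from the identity.

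Suppose that $r_\xi$ is given. For $k\in\omega$ and $u\in2^{<\omega}$, say that $y$ has \emph{type} $(k,u)$ if $r_\xi$ fixes both $y$ and $\gamma_ky$, and $u$ is an initial segment of $y$ but not of $\gamma_ky$. On an orbit which is a single $R_\xi$-class, let $r_{\xi+1}=r_\xi$. Any other orbit contains two fixed points of $r_\xi$, so some type occurs in it. Let $(k,u)$ be the first such type in a fixed enumeration. For $x$ in this orbit, let $r_{\xi+1}(x)$ be $\gamma_kr_\xi(x)$ if $r_\xi(x)$ has type $(k,u)$, and $r_\xi(x)$ otherwise. As $y$ and $\gamma_ky$ never both have this type, $r_{\xi+1}$ is a retraction, and on this orbit $R_{\xi+1}$ properly contains $R_\xi$.

Suppose that $\xi$ is a limit, with ladder $\xi_1<\xi_2<\cdots$, and let $R_\xi=\bigcup_{\zeta<\xi}R_\zeta$. Let $s_0$ be the identity, and let $s_n=r_{\xi_n}$ for $n>0$. Let $\Gamma_n$ be the finite set of products of at most $n$ factors from $\{\gamma_0,\dots,\gamma_n\}$. For $x\in X$ and $n\in\omega$, let
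\begin{itemize}
\item $k_n(x)$ be the least $k$ with $\gamma_ks_{n+1}(x)=s_n(x)$;
\item $m_n(x)$ be the largest $m\leq n$ such that $k_j(x)\leq n$ for all $j<m$;
\item $c_x(n)=\bigl(k_n(x),\ \langle(\gamma s_{m_n(x)}(x))\restriction n:\gamma\in\Gamma_n\rangle\bigr)$.
\end{itemize}
The sequence $c_x$ determines every $k_j(x)$. For each $n$ it therefore determines $m=m_n(x)$ and the element $\gamma=\gamma_{k_0(x)}\cdots\gamma_{k_{m-1}(x)}$ of $\Gamma_n$. Since $\gamma s_m(x)=x$, it determines $x\restriction n$. So $x\mapsto c_x$ is injective.

If $x\mathrel{R_\xi}y$, fix $l$ such that $s_n(x)=s_n(y)$ for all $n\geq l$. Then $k_n(x)=k_n(y)$ for $n\geq l$. Once $n$ also exceeds $k_j(x)$ and $k_j(y)$ for all $j<l$, we have $m_n(x)=m_n(y)\geq l$, and so $c_x(n)=c_y(n)$. The graphs of the sequences $c_x$ are subsets of one countable set, independent of $\xi$, which we identify with $\omega$. Each $R_\xi$-class is thus mapped injectively into an $E_0$-class. The $E_0$-selector wellorders each $E_0$-class, according to the symmetric difference with the selected set. Let $r_\xi(x)$ be the member $y$ of the $R_\xi$-class of $x$ for which $c_y$ comes first.

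This completes the recursion. Each orbit $C$ is a single $R_\xi$-class for some $\xi<\omega_1$, since otherwise the sets $R_\xi\cap C^2$ would form a strictly increasing $\omega_1$-sequence of subsets of a countable set. For the least such $\xi$, select the fixed point of $r_\xi$ in $C$.
\end{proof}

\begin{theorem}[$\ZF$]\label{all}
If there exist a ladder system and a discontinuous homomorphism between separable Banach spaces, then every countable Borel equivalence relation has a selector.
\end{theorem}

\begin{proof}
By \cite{LZ} there is an $E_0$-selector. Every Polish space injects into $2^\omega$, and the given relation is induced by a countable group, so Lemma \ref{ladder} applies.
\end{proof}

We turn to the consistency result, and work in $\ZFC$ from now on. Let $S$ be the group $SU(2)$, with Haar probability measure $\mu$. For $s\in S$, let $\mu_s$ be the image of $\mu\times\mu$ under $(g_1,g_2)\mapsto(g_1,g_2,(g_1g_2)^{-1}s)$. Under $\mu_s$, any two coordinates are independent with distribution $\mu$, and they determine the third. The index $j$ will range over $\{1,2,3\}$.

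\begin{lemma}\label{mixing}
Let $U$ be an ultrafilter on $\omega$, let $f_{j,n}\colon S\to\bbC$ be Borel functions bounded by $1$, and let $f_j$ be the weak limit of $\langle f_{j,n}:n\in\omega\rangle$ along $U$ in $L^2(\mu)$. Then for each $s\in S$ and each Borel $D\subseteq S^3$,
\[
\lim_{n\to U}\int_D\prod_jf_{j,n}(g_j)\,d\mu_s=\int_D\prod_jf_j(g_j)\,d\mu_s.
\]
\end{lemma}

\begin{proof}
We can approximate $D$ in measure by finite disjoint unions of Borel boxes, and absorb the sides of a box into the functions. So assume that $D=S^3$. For each $d\geq1$, the group $S$ has exactly one irreducible unitary representation $\pi_d$ of dimension $d$. Write $\pi_d(f)=\int f(g)\pi_d(g)\,d\mu$. By Fourier inversion, the right-hand side is
\[
(f_1*f_2*f_3)(s)=\sum_dd\,\mathrm{tr}\bigl(\pi_d(f_1)\pi_d(f_2)\pi_d(f_3)\pi_d(s)^{-1}\bigr).
\]
Plancherel's formula gives $\sum_dd\,\|\pi_d(f_j)\|_{\mathrm{HS}}^2\leq1$, and in particular $\|\pi_d(f_3)\|_{\mathrm{HS}}\leq d^{-1/2}$. By the Cauchy--Schwarz inequality, the terms with $d>m$ contribute at most $m^{-1/2}$. The same bound holds for the functions $f_{j,n}$, uniformly in $n$, and each of the first $m$ terms converges along $U$.
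\end{proof}

For a transitive model $M$ of $\ZFC$, an \emph{$M$-pair} is a pair $(B,U)\in M$ such that, in $M$, $B$ is a Hamel basis and $U$ is a nonprincipal ultrafilter on $\omega$. One pair \emph{extends} another if it contains it in each coordinate. A family of pairs, possibly for different models, is \emph{compatible} if the union of the bases is independent over $\bbQ$ and the union of the ultrafilters has the finite intersection property. A nonempty compatible family which belongs to $M$ is extended by some $M$-pair.

Let $(B,U)$ be an $M$-pair, and let $g\in S$ be random over $M$. Call a set \emph{thin} if it has the form $\{n:g\in A_n\}$, for a sequence of Borel sets $A_n$ in $M$ with $\lim_{n\to U}\mu(A_n)=0$. An $M[g]$-pair is a \emph{diffuse} extension of $(B,U)$ if it extends $(B,U)$ and its ultrafilter contains no thin set. Diffuse extensions exist. Indeed, the thin sets are closed under finite unions and include the complements of the members of $U$, while $\omega$ is not thin because $\bigcap_nA_n$ is null.

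\begin{lemma}\label{amalg}
Let $(B,U)$ be an $M$-pair, let $s\in S\cap M$, and let $\bar g=(g_1,g_2,g_3)$ be $\mu_s$-random over $M$. Suppose that
\begin{itemize}
\item each $(B_j,U_j)$ is an $M[g_j]$-pair which is a diffuse extension of $(B,U)$;
\item each $Q_j$ is a partial order in $M[g_j]$, and $K_1\times K_2\times K_3$ is generic over $M[\bar g]$ for $Q_1\times Q_2\times Q_3$;
\item each $(B_j^*,U_j^*)$ is an $M[g_j][K_j]$-pair extending $(B_j,U_j)$.
\end{itemize}
Then the three pairs $(B_j^*,U_j^*)$ are compatible.
\end{lemma}

\begin{proof}
We first show that the pairs $(B_j,U_j)$ are compatible. Suppose that reals $x_j\in M[g_j]$ satisfy $x_1+x_2+x_3=0$. We claim that they all lie in $M$. If not, we may assume that $x_1\notin M$, the other cases being the same. Write $x_j=H_j(g_j)$ for Borel functions $H_j\colon S\to\bbR$ in $M$. Let $Z$ be the set of points of $S$ whose $H_1$-fiber is null. Only countably many fibers are not null, so $g_1\in Z$. The Borel set
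\[
D=\Bigl\{(z_1,z_2,z_3):z_1\in Z,\ \sum_jH_j(z_j)=0\Bigr\}
\]
contains $\bar g$, and therefore has positive measure.

Work in $M$. For each $f\in L^2(\mu)$, the image of $f1_Z\mu$ under $H_1$ has no atoms. By Wiener's lemma, the mean square of its Fourier transform over $[-T,T]$ tends to $0$ as $T\to\infty$. Applying this to a countable dense set of $f$, we find reals $t_n$ such that $f_{1,n}=1_Ze^{it_nH_1}$ tends weakly to $0$. Let $f_{j,n}=e^{it_nH_j}$ for $j=2,3$. The product $\prod_jf_{j,n}(z_j)$ is $1$ on $D$, so Lemma \ref{mixing} gives $\mu_s(D)=0$. This contradiction proves the claim.

Any linear relation in $B_1\cup B_2\cup B_3$ can be written as $x_1+x_2+x_3=0$, where $x_1$, $x_2$ and $x_3$ are combinations from $B_1$, $B_2\setminus B_1$ and $B_3\setminus(B_1\cup B_2)$ respectively. By the claim, each $x_j$ is in the span of $B$. Since each $B_j$ is independent and contains $B$, the last two combinations are trivial, and then so is the first.

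Next let $y_j\in U_j$, and write $y_j=\{n:g_j\in A_{j,n}\}$ for sequences of Borel sets in $M$. In $M$, let $f_j\colon S\to[0,1]$ be a Borel version of the weak limit of $1_{A_{j,n}}$ along $U$. Then $f_j(g_j)>0$, as otherwise the sets $A_{j,n}\cap f_j^{-1}\{0\}$ would show that $y_j$ is thin. Apply Lemma \ref{mixing} to the complement $D'$ of $\bigcup_n(A_{1,n}\times A_{2,n}\times A_{3,n})$. It shows that $\prod_jf_j$ vanishes almost everywhere on $D'$. So $\bar g\notin D'$, which means that $y_1\cap y_2\cap y_3\neq\emptyset$. Thus the pairs $(B_j,U_j)$ are compatible.

We now use a standard fact (compare \cite{GST}). \emph{Suppose that $M_0\subseteq M_1$, and that $K$ is generic over $M_1$ for a partial order in $M_0$. Then an $M_1$-pair and an $M_0[K]$-pair which extend the same $M_0$-pair are compatible.} For the bases, this holds because every real in $M_1\cap M_0[K]$ is in $M_0$. For the ultrafilters, suppose that $x\in M_1$ and $y\in M_0[K]$ are disjoint subsets of $\omega$. Take a name $\dot y\in M_0$ for $y$ and a condition $c\in K$ forcing that it is disjoint from $x$. The set $\{n:c\nVdash n\notin\dot y\}$ lies in $M_0$, contains $y$ and misses $x$. The ultrafilters agree on this set, so $x$ and $y$ cannot both belong to their respective ultrafilters.

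Take an $M[\bar g]$-pair extending all three $(B_j,U_j)$. By the fact, with $M_0=M[g_1]$, it and $(B_1^*,U_1^*)$ are extended by an $M[\bar g][K_1]$-pair. Repeat this with $M[g_2]$ and $K_2$, and then with $M[g_3]$ and $K_3$. The resulting pair extends every $(B_j^*,U_j^*)$.
\end{proof}

\begin{theorem}\label{model}
If $\ZF$ is consistent, then so is $\ZF+\DC$ together with the following statements:
\begin{enumerate}
\item there exist a Hamel basis and a nonprincipal ultrafilter on $\omega$;
\item\label{cover} whenever $SU(2)=\bigcup_{n\in\omega}W_n$, some product set $W_nW_nW_n$ has nonempty interior.
\end{enumerate}
\end{theorem}

\begin{proof}
A forcing is \emph{$\sigma$-linked} if it is a countable union of sets of pairwise compatible conditions. This property passes to outer models, finite products and two-step iterations, and a $\sigma$-linked complete Boolean algebra has size at most $2^{\aleph_0}$. Let $\kappa=(2^{\aleph_0})^+$.

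A \emph{frame} is a triple $p=(\bbA_p,\dot B_p,\dot U_p)\in H(\kappa)$, where $\bbA_p$ is a $\sigma$-linked complete Boolean algebra whose underlying set is contained in $\kappa$, and $(\dot B_p,\dot U_p)$ names a pair for the $\bbA_p$-extension. Put $q\leq p$ if $\bbA_p$ is a complete subalgebra of $\bbA_q$, the quotient is forced to be $\sigma$-linked, and the pair of $q$ is forced to extend that of $p$.

A countable descending chain of frames has a lower bound whose algebra is the completion of the union of the algebras. To see this, note that this completion, and its quotient by each algebra in the chain, has a dense subset which is a countable union of $\sigma$-linked sets. The pairs in the chain are forced to be compatible, so they can be extended.

Let $\bbP$ consist of the pairs $(p,a)$, where $p$ is a frame and $0\neq a\in\bbA_p$, ordered coordinatewise. Let $K\subseteq\bbP$ be generic over $V$. When $(p,1)\in K$, the set $K_p=\{a:(p,a)\in K\}$ is generic for $\bbA_p$, since maximal antichains of $\bbA_p$ remain maximal in all stronger frames.

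We claim that every real of $V[K]$ lies in some $V[K_p]$. Given a frame $p$ and a dense open $D\subseteq\bbP$, build a descending sequence of frames $p_\xi$ from $p_0=p$, and an antichain of elements $a_\xi$, using the lower bounds just described at limits. If $\{a_\zeta:\zeta<\xi\}$ is not maximal in $\bbA_{p_\xi}$, take a nonzero $a$ disjoint from all its members and choose $(p_{\xi+1},a_\xi)\leq(p_\xi,a)$ in $D$. The union of a continuous chain of c.c.c.\ complete subalgebras is c.c.c., by the theorem on finite support iterations \cite[Chapter 16]{Jech}. So the construction stops at a countable stage, with a frame $q\leq p$ such that $\{a:(q,a)\in D\}$ contains a maximal antichain of $\bbA_q$. This property passes to stronger frames, so one frame can be found which has it for countably many given sets $D$. Applying this to the sets deciding the digits of a real proves the claim.

Let $B$ and $U$ be the unions of the realizations of $\dot B_p$ and $\dot U_p$, for $(p,1)\in K$. By the claim, they are a Hamel basis and a nonprincipal ultrafilter in $V[K]$. Our model is $N=L(\bbR)[B,U]$, computed in $V[K]$. Each member of $N$ is definable from $B$, $U$, an ordinal and a real. Since $V[K]$ satisfies Choice and a sequence of reals is coded by one real, $N$ satisfies $\DC$.

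A permutation of $\kappa$ carries each frame to an isomorphic one. It induces an automorphism of $\bbP$ which does not change the generic extension, $B$ or $U$. Any injection $e\colon\bbA_q\to\kappa$ extends to such a permutation. Therefore, if $(q,b)$ forces a statement about $B$, $U$, ordinals and reals given by $\bbA_q$-names, then $(e(q),e(b))$ forces the same statement for the transported names.

Suppose now that $\langle W_n:n\in\omega\rangle\in N$ is a counterexample to (\ref{cover}). For each $n$, choose points $s_{n,k}$ ($k\in\omega$) outside $W_nW_nW_n$ forming a dense subset of $S$. Fix a definition of $\langle W_n:n\in\omega\rangle$ from $B$, $U$, an ordinal and a real $z$. By the claim, some condition $(p,a)$ forces all of this, with $z$ and the points $s_{n,k}$ given by $\bbA_p$-names. We write $M$ for the $\bbA_p$-extension, and $\bbM$ for the measure algebra of $\mu$ in $M$.

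Let $p'\leq p$ be a frame whose algebra is the completion of $\bbA_p*\dot\bbM$, and whose pair is forced to be a diffuse extension of the pair of $p$. Let $\dot g$ name the random point. Choose $n$ and $(q,b)\leq(p',a)$ forcing that $\dot g\in W_n$. The algebra $\bbA_q$ is the completion of an iteration $\bbA_p*\dot\bbM*\dot Q$, with $\dot Q$ forced to be $\sigma$-linked. Strengthening $b$, we may assume that $b=(a',\dot C,\dot c)$, where $\dot C$ names a Borel set of positive measure. In $M$, the function $1_C*1_C*1_C$ is continuous and has positive integral, so it is positive at some $s_{n,k}$. Strengthen $a'$ to decide such a $k$, and let $\dot s$ name a member of $S$ equal to $s_{n,k}$ below $a'$. Then
\begin{equation}\label{positive}
a'\Vdash\mu_{\dot s}(\dot C\times\dot C\times\dot C)>0.\tag{$*$}
\end{equation}

Let $\bbA$ be the completion of the following iteration. Force with $\bbA_p$, add a $\mu_s$-random triple $(g_1,g_2,g_3)$ over $M$, and then force with $Q_1\times Q_2\times Q_3$, where $Q_j\in M[g_j]$ is the realization of $\dot Q$ by $g_j$. We take the underlying set of $\bbA$ inside $\kappa$, with $\bbA_p$ as a subalgebra. Each marginal of $\mu_s$ is $\mu$, so $g_j$ and the generic filter for $Q_j$ determine a complete embedding $e_j\colon\bbA_q\to\bbA$ which is the identity on $\bbA_p$.

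Over $M[g_j]$, the rest of the iteration is the product of $Q_j$ with a second factor, which adds one random point of $S$ and then forces with the other two partial orders. This factor is $\sigma$-linked in $M[g_j]$, and remains so after forcing with $Q_j$. Hence the quotient of $\bbA$ by $e_j[\bbA_q]$ is forced to be $\sigma$-linked. By Lemma \ref{amalg}, the pairs of the three frames $e_j(q)$ are forced to be compatible. So there is a frame $r$ with algebra $\bbA$ below all three of them.

By (\ref{positive}), $b^*=e_1(b)\wedge e_2(b)\wedge e_3(b)$ is nonzero. The condition $(r,b^*)$ lies below each $(e_j(q),e_j(b))$. Since $e_j$ fixes the name for $z$, this condition forces that $g_1,g_2,g_3\in W_n$. It also forces that $g_1g_2g_3=s_{n,k}$. As $(r,b^*)\leq(p,a)$, this is a contradiction.
\end{proof}

\begin{corollary}\label{auto}
If $\ZF$ is consistent, then so is $\ZF+\DC$ together with the following statements:
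\begin{itemize}
\item $\bbR$ has a Hamel basis, and hence a discontinuous homomorphism to itself;
\item $\omega$ carries a nonprincipal ultrafilter;
\item the identity and conjugation are the only automorphisms of the field $\bbC$.
\end{itemize}
\end{corollary}

\begin{proof}
Work in the model of Theorem \ref{model}, and let $\sigma$ be an automorphism of $\bbC$. Let $W_n$ be the set of matrices in $SU(2)$ all of whose entries $x$ satisfy $|\sigma(x)|\leq n$. The entries of members of $W_nW_nW_n$ satisfy $|\sigma(x)|\leq4n^3$. The upper left entries of the matrices in a nonempty open subset of $SU(2)$ cover a disc in $\bbC$, so $\sigma$ is bounded on a disc. Being additive, $\sigma$ is continuous. It therefore fixes $\bbR$ pointwise, and it sends $i$ to $\pm i$.
\end{proof}

Several ideas used above come from earlier work. Lemma \ref{growth} gives an explicit integral instance of Margulis's proper affine actions of free groups on $\bbR^3$ \cite{Mar}; obtaining such actions by differentiating a family of representations follows \cite{GM}. The packing arguments in Theorems \ref{plane} and \ref{space} are in the style of \cite{vN}. The limit step in Lemma \ref{ladder} is a form of the theorem of \cite{DJK} that hypersmooth countable Borel equivalence relations are hyperfinite. The estimate in Lemma \ref{mixing} is the one behind Gowers's quasirandom groups \cite{Gow}. The forcing $\bbP$ is modeled on that of Horowitz and Shelah \cite{HS}. Amalgamation over three pairwise generic points is used, for Cohen reals and addition, in \cite{LS}, and a property like (\ref{cover}) of Theorem \ref{model} is used for automatic continuity in \cite{ZInd}.

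The following questions are left open.
\begin{enumerate}
\item Can the ladder system be removed from Theorem \ref{all}, or from Lemma \ref{ladder}? Without it we have no improvement of \cite{LZ} for discontinuous $\bbR$-linear maps. Nor have we shown that the conclusion of Theorem \ref{main} can fail in the presence of an $E_0$-selector. By Lemma \ref{ladder}, in a model of $\ZF+\DC$ where it does, $\omega_1$ is inaccessible in $L$.
\item Does $\ZF$ prove the Banach--Tarski paradox from an arbitrary discontinuous homomorphism of $(\bbR,+)$?
\item Is there a model of $\ZF+\DC$ with a discontinuous automorphism of $\bbC$ and no Hamel basis?
\end{enumerate}

\end{document}
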